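\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem{nota}[subsection]{Notations}

\def\ra{\rightarrow}
\def\F{{\mathbf F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Tr{{\rm Tr}}
\def\ovl{\overline}

\title{Unramified correspondences of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a hyperelliptic curve $C$ over $\ovl{\F}_p$, assumed ordinary if $p=2$.
We show that every curve over $\ovl{\F}_p$ has a double cover
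which is an \'etale cover of $C$.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{1}
\section*{Introduction}

Let $k=\ovl{\F}_p$. Curves are smooth, projective and connected, and
hyperelliptic curves have genus $\ge 2$. A curve $C$ is {\em universal} if
for every curve $C'$ there is a diagram
$$
C\longleftarrow \tilde{C}\stackrel{\tau}{\longrightarrow} C'
$$
in which $\tilde{C}$ is a finite \'etale cover of $C$ and $\tau$ is surjective.

\begin{thm}[Bogomolov--Tschinkel \cite{BT}]
\label{thm:bt}
For $p\ge 5$, all hyperelliptic curves over $k$ are universal.
\end{thm}

The proof in \cite{BT} also works for $p=3$, and it gives
$\deg(\tau)\le 4$. The same paper conjectures that all curves
of genus $\ge 2$ over $k$ are universal, for every $p$.
Such correspondences were studied further in \cite{BT-c}, and by Poonen
\cite{P-u} for Galois covers of curves of low genus.
Over $\ovl{\Q}$, Buonerba \cite{Bu} has recently proved that
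all Galois covers of $\P^1$ of genus $\ge 2$ are universal. He obtains
$\deg(\tau)=24$ for the curve $y^2=x^6-1$, and $\deg(\tau)=12$ for a
certain curve of genus 4.

\begin{ques}
\label{q:1}
How small can the degree of $\tau$ in Theorem~\ref{thm:bt} be?
\end{ques}

\begin{ques}
\label{q:2}
Does Theorem~\ref{thm:bt} hold for $p=2$, where the hyperelliptic
projection is wildly ramified?
\end{ques}

We settle the first question, and the second for ordinary curves.

\begin{thm}
\label{thm:main}
Let $p$ be any prime and $C$ a hyperelliptic curve over $k$.
If $p=2$, assume that $C$ is ordinary. Then every curve $C'$ over $k$ has a
separable double cover $\tau\,:\,\tilde{C}\ra C'$ such that $\tilde{C}$ is a
finite \'etale cover of $C$. The branch locus of $\tau$ can be required
to contain any given finite set.
\end{thm}

In other words, {\em every} curve is the quotient of an \'etale cover of $C$ by an
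involution. The degree cannot be lowered, since $\deg(\tau)=1$ forces
$g(C')-1$ to be a positive multiple of $g(C)-1$. The conclusion
fails for every non-hyperelliptic $C$ of genus $\ge 2$: take
$C'=\P^1$ and recall that the gonality of $C$ is at most that of $\tilde{C}$.
So for odd $p$ it characterizes hyperelliptic curves.

For odd $p$, Theorem~\ref{thm:main} comes from a statement of Belyi type
in which the branch points are prescribed:

\begin{thm}
\label{thm:five}
Let $p$ be odd and let $S\subset \P^1(k)$ be any set of five points.
Every curve over $k$ admits a separable map onto $\P^1$ which is
unramified outside $S$ and has all ramification indices $\le 2$.
\end{thm}

Four points would not suffice: by the Hurwitz formula,
a curve with such a map would have genus $\le 1$.

In Section~\ref{sect:two} we also treat many non-ordinary curves.

\begin{thm}
\label{thm:two}
Let $p=2$, let $C\ra \P^1$ be a hyperelliptic projection and let
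$d_b$ be the exponent of its different over $b\in \P^1$. If
$\sum_{b\in B}d_b\in \{6,8\}$ for some set $B$ of branch points,
then $C$ is universal. In particular, this holds for
all hyperelliptic curves of genus 2 and 3.
\end{thm}

Hence the conjecture of \cite{BT} is true in genus 2, in every characteristic.
In Section~\ref{sect:geom} we pass to other Galois groups:

\begin{thm}
\label{thm:galois}
Let $p$ be odd and $C\ra \P^1$ a tame Galois cover with group $G$ and $g(C)\ge 2$.
Assume that the ramification indices at the branch points
are neither all odd nor pairwise coprime. Then every curve over $k$ has a Galois
cover, with group a subgroup of $G$, which is a finite \'etale cover of $C$.
\end{thm}

\begin{rem}
As in \cite{BT}, we move the branch points of a generic function by an isogeny of
an elliptic curve $E$. There they are sent to the origin, where
$E\ra\P^1$ ramifies, and this costs a factor of 2 in the degree.
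We send all of them to a prescribed point where $E\ra \P^1$ is
unramified. The tool is the Frobenius trace argument of
\cite{BT-a} (see also \cite{AI}, \cite{P-m}). For $p=2$ the
local extensions must be matched as well, and this takes a second elliptic curve.
\end{rem}

\begin{rem}
We do not prove the conjecture for arbitrary curves. Question~\ref{q:2}
also remains open for the curves not covered by Theorem~\ref{thm:two}.
\end{rem}

\section{Main construction}
\label{sect:main}

Unless stated otherwise, $p$ is arbitrary in this section.
A {\em cover} is a finite separable map of curves.

\begin{nota}
\label{nota:marks}
For a point $b$ of a curve $X$ let $K_b$ be the completion of $k(X)$ at $b$.
A {\em marking} $M$ of $X$ is a collection of finite Galois extensions
$M_b/K_b$, almost all trivial. The nontrivial ones are its {\em marks}.
We write $N\le M$ if $N_b$ embeds into $M_b$ over $K_b$, for all $b$.

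A cover $\sigma\,:\, C\ra X$ {\em contains} $M$ if $M_{\sigma(c)}$ embeds
into $K_c$ over $K_{\sigma(c)}$, for all $c\in C$.
If $\sigma$ is Galois, its local extensions form a marking $M(\sigma)$.

A cover $f\,:\, Y\ra X$ is {\em $M$-admissible} if $K_y$ embeds into
$M_{f(y)}$ over $K_{f(y)}$, for all $y\in Y$. In this case the extensions
$M_{f(y)}/K_y$ form a marking $f^*M$ of $Y$. If moreover $N\le f^*M$ and
$h$ is $N$-admissible, then $f\circ h$ is $M$-admissible and
$h^*N\le (f\circ h)^*M$.

For markings of $\P^1$ we write $M\succ N$ if $N\le \psi^*M$ for
some $M$-admissible $\psi\,:\, \P^1\ra \P^1$. This relation is
transitive, and it is unchanged if $M$ or $N$ is moved by an automorphism of $\P^1$.

A mark is {\em simple} if it is quadratic with the least possible different
exponent: 1 for odd $p$, and 2 for $p=2$. A marking $M$ of $\P^1$ is
{\em complete} if $M\succ N$ for every $N$ all of whose marks are simple.
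If $M\succ M'$ and $M'$ is complete, then so is $M$.
\end{nota}

We use Abhyankar's lemma in the following form.

\begin{lemm}
\label{lemm:abh}
Assume that $\sigma\,:\,C\ra X$ contains $M$ and that $f\,:\,Y\ra X$ is
$M$-admissible. Let $\tilde{C}$ be a component of the normalization of $C\times_XY$.
Then $\tilde{C}\ra C$ is \'etale and $\tilde{C}\ra Y$ contains $f^*M$.
\end{lemm}

\begin{proof}
Let $z\in \tilde{C}$ lie over $c$, $y$ and $b$. The field $K_z$ is the compositum
of $K_c$ and $K_y$. Since $M_b/K_b$ is Galois, $K_z$ contains only one copy
of $M_b$, and this copy contains every subextension which embeds into $M_b$.
Therefore $K_y\subseteq M_b\subseteq K_c=K_z$.
\end{proof}

The next lemma is standard (cf. \cite{F} and \cite[\S 1.1]{Bu}). We give
the proof in order to include $p=2$.

\begin{lemm}
\label{lemm:generic}
Let $T$ be a nonempty finite subset of a curve $Y$. There is a cover
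$f_0\,:\,Y\ra \P^1$, unramified over $f_0(T)$, such that each fiber contains
at most one ramification point and all nontrivial local extensions are simple.
\end{lemm}

\begin{proof}
Take a line bundle $L$ of degree $\ge 2g(Y)+3$. For an effective divisor $D$ of
degree $n\le 4$ the map $H^0(L)\ra H^0(L|_D)$ is surjective. Hence the pairs
$(s_0,s_1)\in H^0(L)^2$ whose restrictions to $D$ are linearly dependent
have codimension $n-1$. Apply this to the divisors
$$
2t,\quad 2y+t,\quad 3y,\quad 2y+2y'\qquad (t\in T,\ \ y,y'\in Y).
$$
The codimensions are $1,2,2,3$, while the divisors move in families of
dimension $0,1,1,2$. A common zero at $y$ has codimension 2.
So for a general pair, $f_0=s_0/s_1$ has no base points and
none of these divisors lies in a fiber. In particular, $f_0$ is separable.
This proves the lemma for odd $p$.

Let $p=2$ and let $u$ be a local parameter at $y$. By symmetry we may
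assume that $s_1(y)\neq 0$. Write $f_0=c_0+c_1u+c_2u^2+c_3u^3+\cdots$.
For fixed $s_1$, the conditions $c_1=c_3=0$ are two independent linear
conditions on $s_0$. For a general pair they therefore hold at no point $y$.
Then $df_0$ vanishes to order exactly 2 whenever $c_1=0$.
\end{proof}

\begin{prop}
\label{prop:complete}
Let $M$ be a complete marking, $C'$ a curve and $T\subset C'$ a nonempty finite set.
\begin{enumerate}
\item There is an $M$-admissible cover $f\,:\,C'\ra \P^1$ such that
$f^*M$ has a mark at each point of $T$.
\item If $\sigma\,:\,C\ra \P^1$ contains $M$, then some finite \'etale cover of $C$
admits a cover $\tau$ onto $C'$, branched at each point of $T$, with
$\deg(\tau)\le \deg(\sigma)$. If $\sigma$ is Galois with group $G$, then $\tau$ is
Galois with group a subgroup of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $f_0\,:\,C'\ra \P^1$ as in Lemma~\ref{lemm:generic}. Let $N$ consist of the
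nontrivial local extensions of $f_0$, one for each branch point, and of
arbitrary simple marks at the points of $f_0(T)$. Then $f_0$ is $N$-admissible
and $f_0^*N$ has marks along $T$. Choose an $M$-admissible $\psi$ with
$N\le \psi^*M$ and put $f=\psi\circ f_0$. This proves (1).
For (2), apply Lemma~\ref{lemm:abh} to $\sigma$ and $f$.
\end{proof}

It remains to find complete markings. Let $\pi\,:\,E\ra \P^1$ be a double
cover of genus 1. We take a ramification point as the origin, so that $\pi$ is the
quotient by $-1$, and we let $\omega\neq 0$ be an invariant differential.
An \'etale isogeny $\phi\,:\,E\ra E$ commutes with $-1$ and gives a diagram

\centerline{
\xymatrix{
E\ar[d]_{\phi}\ar[r]^{\pi} & \P^1\ar[d]^{\varphi} \\
E\ar[r]_{\pi} & \P^1.
}}

\begin{lemm}
\label{lemm:lattes}
The cover $\varphi$ is $M(\pi)$-admissible. In particular, it is unramified over the
complement of the branch locus of $\pi$.
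\end{lemm}

\begin{proof}
For $z\in E$ we have
$K_{\varphi(\pi(z))}\subseteq K_{\pi(z)}\subseteq K_z=K_{\phi(z)}$.
\end{proof}

The second half of the following proof is the argument of \cite{BT-a}.

\begin{lemm}
\label{lemm:trace}
Let $\gamma_1,...,\gamma_r$ be automorphisms of $\P^1$ such that the double covers
$\gamma_i^{-1}\circ \pi$ are pairwise non-isomorphic over $\P^1$, and let
$c_1,...,c_r\in \P^1(k)$ be arbitrary. Then for infinitely many $t\in \P^1(k)$
there is an isogeny $\phi\,:\,E\ra E$ such that $\phi^*\omega=\omega$ and
$$
\varphi(\gamma_i(t))=c_i\qquad \text{for all } i.
$$
\end{lemm}

\begin{proof}
Let $\rho\,:\,W\ra \P^1$ be the compositum of these double covers and $H$ its
Galois group. We have maps $z_i\,:\,W\ra E$ with
$\pi\circ z_i=\gamma_i\circ \rho$, and
$$
z_i\circ h=\chi_i(h)\,z_i\qquad (h\in H)
$$
for pairwise distinct characters $\chi_i\,:\,H\ra \{\pm 1\}\subset \Z$.
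Embed $W$ into its Jacobian $J$ by means of a point $w_0$. Then
$$
z:=(z_1,...,z_r)=z(w_0)+u
$$
for a homomorphism $u\,:\,J\ra E^r$.

We claim that $u$ is surjective. Otherwise its cokernel is isogenous to a positive
power of $E$, so there are endomorphisms $v_i$ of $E$, not all zero, such that
$\sum_i v_i\circ z_i$ is constant. Compose with $h$, multiply by $\chi_j(h)$ and
sum over $H$. We find that $|H|\,v_j\circ z_j$ is constant, so that $v_j=0$ for
every $j$. This is a contradiction.

Choose $a_i\in \pi^{-1}(c_i)$ and $\alpha\in J(k)$ with $u(\alpha)=(a_1,...,a_r)$.
Let $\F_q$ be a field of definition of all these objects, $F$ the
$q$-Frobenius endomorphism, and
$$
\Tr_n=1+F+\cdots+F^{n-1}.
$$
A nontrivial character $\chi$ of $J(\F_q)$ corresponds to an unramified,
geometrically nontrivial character of the function field of $W$.
Weil's theorem (see \cite[Ch. 9]{R}) gives
$$
\Big|\sum_{w\in W(\F_{q^n})}\chi(\Tr_n(w))\Big|\le (2g(W)-2)\,q^{n/2}.
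$$
Hence the equation $\Tr_n(w)=\alpha$ has $q^n/|J(\F_q)|+O(q^{n/2})$ solutions
in $W(\F_{q^n})$. Let $n$ run over the multiples of the order of $z(w_0)$.
Every solution satisfies
$$
\Tr_n(z(w))=n\,z(w_0)+u(\alpha)=(a_1,...,a_r).
$$
Put $t=\rho(w)$ and let $\phi$ be the endomorphism $\Tr_n$ of $E$. Since
$F^*\omega=0$, we have $\phi^*\omega=\omega$, so $\phi$ is \'etale. Finally,
$\varphi(\gamma_i(t))=\pi(\phi(z_i(w)))=c_i$.
As $n$ grows we obtain infinitely many $w$, hence infinitely many $t$.
\end{proof}

For odd $p$ the field $K_b$ has only one quadratic extension, so that a simple mark
is just a point.

\begin{prop}
\label{prop:odd}
For odd $p$, any five simple marks on $\P^1$ form a complete marking.
\end{prop}

\begin{proof}
Call this marking $M$. Choose a coordinate in which four of the points form a
set $A\subset k$, and let $c$ be the fifth. Let $\pi\,:\,E\ra \P^1$ be the double
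cover branched at $A$.

Let $N$ consist of simple marks at $b_1,...,b_r$. Moving $N$ by an automorphism, we
may assume that $b_i\in k$. After a general rescaling of the $b_i$, the sets
$A-b_i$ are pairwise disjoint. They are the branch loci of the
covers $\gamma_i^{-1}\circ\pi$, where $\gamma_i(t)=t+b_i$.
Lemma~\ref{lemm:trace} gives $t\in k$ and $\phi$ such that the map
$$
\psi(x)=\varphi(x+t)
$$
sends every $b_i$ to $c$. By Lemma~\ref{lemm:lattes}, $\psi$ is $M$-admissible
and unramified over $c$. Thus $N\le \psi^*M$.
\end{proof}

\begin{coro}
Theorem~\ref{thm:five} holds, and so does Theorem~\ref{thm:main} for odd $p$.
\end{coro}

\begin{proof}
For the first claim apply Proposition~\ref{prop:complete}(1) to the five simple
marks at $S$. A hyperelliptic projection $\sigma$ has at least six branch points,
so $M(\sigma)$ is complete. Proposition~\ref{prop:complete}(2) gives
a ramified cover $\tau$ of degree at most 2, hence of degree exactly 2.
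\end{proof}

\section{The case of characteristic 2}
\label{sect:two}

Now let $p=2$. A separable quadratic extension of $k((u))$ has an equation
$y^2+y=h(1/u)$, with $h$ a polynomial of odd degree, and its different exponent is
$d=\deg(h)+1$. Adding an element of $k[[u]]$ to the right side does not change
the extension. By adding up polar parts, we see that every nonempty finite
collection of quadratic marks on $\P^1$ is of the form $M(\sigma)$ for a double cover
$\sigma$. Its genus is given by
\begin{equation}
\label{eq:genus}
2g+2=\sum_b d_b.
\end{equation}
By the Deuring--Shafarevich formula, its 2-rank is one less than the number of
marks. So the curve is ordinary exactly when all marks are simple.

A simple mark at $b$ has the equation $y^2+y=a/u$ for a unique $a\in k^*$.
The cotangent vector $\xi=du/a$ at $b$ does not depend on the parameter $u$.
Thus simple marks are the same as pairs $(b,\xi)$ with $\xi\neq 0$, and
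at a point where a map is \'etale they pull back as cotangent vectors do.
If a differential form $\eta$ has neither a zero nor a pole at $b$, we write
$(b,\eta)$ for the mark given by its value.

\begin{lemm}
\label{lemm:slide}
Assume that $M$ has simple marks at $0$ and $\infty$, and the marks
$(c_i,\lambda_i\,dx/x)$, $i=1,...,r$, where the $c_i\in k^*$ need not be distinct.
Then
$$
M\succ \{(b_i,\lambda_i\,dx/x)\}_{i=1,...,r}
$$
for all pairwise distinct $b_1,...,b_r\in k^*$.
\end{lemm}

\begin{proof}
The marks at $0$ and $\infty$ define a double cover $\pi\,:\,E\ra \P^1$ of genus 1,
$$
y^2+y=\alpha x+\beta/x,\qquad \alpha\beta\neq 0.
$$
The form $\omega=\pi^*(dx/x)$ has order $-2+2=0$ at both ramification points, so it is
an invariant differential. Put $\gamma_i(t)=b_it$. The covers
$$
y^2+y=\alpha b_it+\beta/(b_it)
$$
are pairwise non-isomorphic, since the sum of two of the right sides has a simple
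pole at $\infty$. Lemma~\ref{lemm:trace} gives $t\in k^*$ and $\phi$ such that
$\psi(x)=\varphi(tx)$ sends $b_i$ to $c_i$. By Lemma~\ref{lemm:lattes}, $\psi$ is
$M$-admissible and \'etale at each $b_i$. From $\phi^*\omega=\omega$ and the
separability of $\pi$ we get $\psi^*(dx/x)=dx/x$. So the mark of $\psi^*M$ at $b_i$ is
$(b_i,\lambda_i\,dx/x)$.
\end{proof}

\begin{prop}
\label{prop:even}
Any three simple marks on $\P^1$ form a complete marking.
\end{prop}

\begin{proof}
Call this marking $M$, and place two of the marks at $0$ and $\infty$. The third is
$(c,\lambda\,dx/x)$ with $\lambda\in k^*$. By Lemma~\ref{lemm:slide},
$M\succ \{(b,\lambda\,dx/x)\}_{b\in B}$ for every finite $B\subset k^*$.
Fix $\epsilon\in k\setminus\{0,1\}$ and pull back by the automorphism
$x\mapsto (x-1)/(x-\epsilon)$. We obtain
\begin{equation}
\label{eq:eta}
M\succ \{(b,\eta)\}_{b\in B}\quad
\text{for every finite } B\subset \P^1\setminus\{1,\epsilon\},
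\end{equation}
where
$$
\eta=h(x)\,\frac{dx}{x},\qquad
h(x)=\frac{\lambda(1-\epsilon)\,x}{(x-1)(x-\epsilon)}.
$$

Now let $N$ consist of simple marks. After an automorphism we may write them
as $(b_i,\lambda_i\,dx/x)$ with $b_i,\lambda_i\in k^*$. Choose $c_i$ with
$h(c_i)=\lambda_i$. Then $c_i\notin\{0,\infty,1,\epsilon\}$, as these are the zeros and
poles of $h$. Take $B=\{0,\infty,c_1,...,c_r\}$ in \eqref{eq:eta}.
The resulting marking has simple marks at $0$ and $\infty$, and the marks
$(c_i,\lambda_i\,dx/x)$. A second application of Lemma~\ref{lemm:slide} gives
$M\succ N$.
\end{proof}

\begin{coro}[Theorem~\ref{thm:main} for $p=2$]
\label{coro:even}
Let $\sigma\,:\,C\ra \P^1$ be a hyperelliptic projection. Assume that it has
three branch points with $d_b=2$, or one with $d_b=2$ and one with $d_b=4$.
Then the conclusion of Theorem~\ref{thm:main} holds for $C$.
In particular, it holds if $C$ is ordinary.
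\end{coro}

\begin{proof}
By Proposition~\ref{prop:complete} it suffices to show that $M(\sigma)$ is complete.
In the first case this is Proposition~\ref{prop:even}. In the second, the mark with
$d_b=4$ defines a double cover $E\ra \P^1$ of genus 1. The map $\varphi$ induced by
multiplication by 3 is $M(\sigma)$-admissible, and it pulls the simple mark back to
nine simple marks. An ordinary curve has $g(C)+1\ge 3$ simple marks.
\end{proof}

Recall that a curve is universal as soon as one of its \'etale covers maps onto a
universal curve, because \'etale covers are stable under base change.

\begin{prop}
\label{prop:g2}
Every curve $C$ of genus 2 over $\ovl{\F}_2$ is universal.
\end{prop}

\begin{proof}
By \eqref{eq:genus} the different exponents are $(2,2,2)$, $(2,4)$ or $(6)$.
Corollary~\ref{coro:even} applies in the first two cases. In the last case $C$ is given by
$$
y^2+y=h(x)=x^5+ax^3+bx.
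$$
Such curves are known to have extra involutions \cite{GV}. Explicitly,
choose $c$ with $c^5+a^2c=1$ and put $e=c^3+ac$, so that $e^2=c$.
Choose $e_0$ with $e_0^2+e_0=h(c)$. The polynomial $v=e(x^2+cx)+e_0$ satisfies
$$
v^2+v=cx^4+acx^2+(c^4+ac^2)x+h(c)=h(x+c)+h(x)
$$
and $v(x+c)=v(x)$. Hence $(x,y)\mapsto (x+c,y+v(x))$ is an involution of $C$,
different from the hyperelliptic one. By the Hurwitz formula the quotient $E$ has
genus 1, and $C\ra E$ has a single mark, which is simple. Write it as $(0,\omega)$,
with $0$ the origin and $\omega$ an invariant differential.

Consider the diagram

\centerline{
\xymatrix{
C\ar[d] & \ar[l] C_1\ar[d] & \\
E & \ar[l]^{3} E\ar[r]_{\pi} & \P^1,
}}

\noindent
where the square is cartesian and $\pi$ is the quotient by $-1$.
The curve $C_1$ is \'etale over $C$. Since $3\omega=\omega$, the marks of
$C_1\ra E$ are $(z,\omega)$, $z\in E[3]$. Since $-\omega=\omega$, we have
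$\omega=\pi^*\eta$ for a form $\eta$ on $\P^1$. The nonzero points of $E[3]$ make
up four unramified fibers of $\pi$, over points $b_1,...,b_4$. Thus
$C_1\ra \P^1$ contains the four simple marks $(b_i,\eta)$.
By Propositions~\ref{prop:even} and \ref{prop:complete}, $C_1$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\sigma_B\,:\,C_B\ra \P^1$ be the double cover defined by the marks at $B$.
It has genus 2 or 3. By Lemma~\ref{lemm:abh} an \'etale cover of $C$ maps onto $C_B$,
so it suffices to show that $C_B$ is universal. In genus 2 this is
Proposition~\ref{prop:g2}.

In genus 3 we use the classical dihedral construction. Let $C_2\ra C_B$ be a connected
cyclic \'etale cover of degree 3. The hyperelliptic involution acts by $-1$ on
$H^1(C_B,\Z/3)$, so $C_2\ra \P^1$ is Galois with group $\mathfrak{S}_3$, and its
nontrivial inertia groups have order 2. Let $Z$ be the quotient of $C_2$ by a
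transposition. Over each $b\in B$ the triple cover $Z\ra \P^1$ has one unramified
point and one point with local extension $M(\sigma_B)_b$. Hence $2g(Z)-2=-6+8$, and
$Z$ is universal by Proposition~\ref{prop:g2}. So $C_B$ is universal as well.
\end{proof}

\section{Geometric constructions}
\label{sect:geom}

In this section $p$ is odd. A tame marking $M$ of $\P^1$ is determined by its
indices $n_b=[M_b:K_b]$. We call $b$ {\em even} if $n_b$ is even, and put
$$
\chi(M)=2-\sum_b\Big(1-\frac{1}{n_b}\Big).
$$
If $\chi(M)<0$, there are at least three marks. For an admissible
$\psi\,:\,\P^1\ra \P^1$ the Hurwitz formula gives
$\chi(\psi^*M)=\deg(\psi)\,\chi(M)$.

We use two kinds of maps of prime degree $\ell\neq p$. The first is the cyclic cover
branched at two given points. The second, for odd $\ell$, is the Chebyshev map
$x+x^{-1}\mapsto x^{\ell}+x^{-\ell}$. It is branched only at $\infty$ and $\pm 2$,
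and is totally ramified over $\infty$. Over each of $\pm 2$ it has one unramified
point, and the other points have index 2.

\begin{prop}
\label{prop:tame}
Let $M$ be a tame marking with $\chi(M)<0$. If the indices of its marks are neither
all odd nor pairwise coprime, then $M$ is complete.
\end{prop}

\begin{proof}
We may replace $M$ by its pullback under any admissible map $\P^1\ra \P^1$.
By Proposition~\ref{prop:odd} it suffices to reach five even points.

First we reach two. Suppose that $b$ is the only even point. Some two
indices have a common odd prime factor $\ell$; take the cyclic cover of degree
$\ell$ branched at these two marks. If $b$ is not one of them, we get $\ell$ even points.
If it is, the point over $b$ remains even, while a third mark yields
$\ell$ marks with the same odd index. We are then in the previous case.

Next let $b_1,b_2$ be even, and let $b_3$ be a third marked point. If $b_3$ is even,
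take the double cover branched at $b_2,b_3$. Otherwise take a Chebyshev map of
prime degree dividing $n_{b_3}$, branched at $b_1,b_2,b_3$ and totally ramified over
$b_3$. Either map is admissible, and the pullback again has at least two even points.

Repeating this step we make $\chi$ tend to $-\infty$, so that the number of marks
grows without bound. All indices divide the original ones. Eventually there are either
five even points, or two marks with the same odd index. In the latter case a cyclic
cover of odd prime degree $\ell$, branched at these two marks, gives at least
$2\ell\ge 6$ even points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
For the given cover $\sigma$ we have
$$
\chi(M(\sigma))=(2-2g(C))/|G|<0.
$$
Apply Propositions~\ref{prop:tame} and \ref{prop:complete}.
\end{proof}

The conclusion can also hold when the indices are pairwise coprime.

\begin{exam}
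Let $p\neq 2,3,7$ and let $X$ be the Klein quartic, with the action of
$G={\rm PSL}_2(\F_7)$. The quotient map $\sigma\,:\,X\ra X/G=\P^1$ has indices $(2,3,7)$,
and each involution fixes four points. A Sylow 2-subgroup $D$ has order 8 and contains
five involutions. Hence $X\ra X/D$ has five branch points, of index 2, and
$X/D=\P^1$. The map $X/D\ra X/G$ is $M(\sigma)$-admissible, so $M(\sigma)$ is
complete by Proposition~\ref{prop:odd}.

Thus every curve $C'$ has an $M(\sigma)$-admissible map to $\P^1$. The Galois closure
$\hat{C}\ra \P^1$ of its compositum with $\sigma$ has indices $(2,3,7)$, so its group
has order $84(g(\hat{C})-1)$, and $C'$ is the quotient of $\hat{C}$ by a subgroup.
Therefore every curve over $k$ is a quotient of a Hurwitz curve by a group of
automorphisms. (Domination by Hurwitz curves over $\ovl{\Q}$ is proved in \cite{Bu}.)
\end{exam}

\end{document}
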